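\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\MM{\mathbb M}
\newcommand\PP{\mathbb P}
\newcommand\Bm{\mathbf m}
\newcommand\BU{\mathbf U}
\newcommand\bx{\mathbf x}
\newcommand\by{\mathbf y}
\newcommand\CA{\mathcal A}
\newcommand\ZC{\mathcal C}
\newcommand\CF{\mathcal F}
\newcommand\CN{\mathcal N}
\newcommand\CO{\mathcal O}
\newcommand\CZ{\mathcal Z}
\newcommand\sG{\mathsf G}
\newcommand\sH{\mathsf H}
\newcommand\sL{\mathsf L}
\newcommand\sP{\mathsf P}
\newcommand\He{\mathscr H}
\newcommand\Sc{\mathscr S}
\newcommand\Fgl{\mathfrak{gl}}
\newcommand\la{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\D{\Delta}
\newcommand\G{\Gamma}
\newcommand\vL{\varLambda}
\newcommand\ol{\overline}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
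\newcommand\Ind{\operatorname{Ind}}
\newcommand\coind{\operatorname{coind}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\res{\operatorname{res}}
\newcommand\ch{\operatorname{ch}}
\newcommand\LR{\operatorname{LR}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\def\para{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm.} }
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Cyclotomic $q$-Schur algebras and tensor products]
{A Hopf algebra realization of cyclotomic $q$-Schur categories, and their tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize the module category of a cyclotomic $q$-Schur algebra, in any characteristic and for all
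non-zero parameters, inside a parabolic category $\mathcal O$ of a Hopf algebra, namely a mixed integral form of
$U_q(\mathfrak{gl}_N)$. The embedding is exact, preserves all extension groups, and takes Weyl modules to
parabolic Verma modules. It follows that polynomial representations of quantum general linear groups act on
modules of cyclotomic $q$-Schur algebras by an exact tensor product. Over $\mathbb C$, this product agrees with
the Kazhdan--Lusztig product on the affine parabolic category $\mathbf O$. We also determine the parameters for
which two modules of the same level can be tensored according to the Littlewood--Richardson rule, and we
disprove a conjecture of Wada on such tensor products.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\para
Fix a field $R$ and parameters $q,Q_0,\dots,Q_{r-1}\in R^\times$. Dipper, James and Mathas \cite{DJM} attached
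to the Ariki--Koike algebra $\He_{n,r}$ the cyclotomic $q$-Schur algebra $\Sc_{n,r}(\Bm)$, where
$\Bm=(m_1,\dots,m_r)$. If all $m_k\geq n$, its category $\ZC_{n,r}$ of finite dimensional modules is independent of
$\Bm$. Put $\ZC_r=\bigoplus_{n\ge0}\ZC_{n,r}$. The objects of $\ZC_1$ are polynomial representations of quantum
general linear groups. They are therefore modules of a Hopf algebra, and can be tensored.

Mathas asked for a good tensor product when $r>1$ \cite[Problem 6.4]{M}. Over $\CC$, the category $\ZC_{n,r}$
embeds in an affine parabolic category $\mathbf O$ (\cite{RSVV}, \cite{Lo1}), on which the Kazhdan--Lusztig
category acts. Wada \cite{W1} set out to find this structure on the side of $\Sc_{n,r}(\Bm)$, by means of a
quantum group. He constructed an algebra $\mathcal U_{q,\mathbf Q}(\Bm)$ mapping to every $\Sc_{n,r}(\Bm)$.
At $q=1$, with generic $Q_k$ and large $\Bm$, he obtained the decomposition
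\begin{equation}\label{LR}
\D(\la)\otimes\D(\mu)\cong\bigoplus_\nu \D(\nu)^{\oplus \LR_{\la\mu}^\nu},
\qquad \LR_{\la\mu}^\nu=\prod_{k=1}^r\LR_{\la^{(k)}\mu^{(k)}}^{\nu^{(k)}},
\end{equation}
of tensor products of Weyl modules. He conjectured that a Hopf algebra structure on his algebra gives the same
decomposition for generic $q$. Later work relates this algebra to a shifted quantum affine algebra, which
is a coideal subalgebra of a quantum loop algebra (see \cite{W3}, \cite{KW}).

In this paper, we find a Hopf algebra whose modules include $\ZC_{n,r}$, we construct the action of $\ZC_1$ on
$\ZC_r$ over every field, and we decide when $\ZC_r$ itself has a tensor product of the form \eqref{LR}.

\para
Assume that all $m_k\geq n$, and that the $Q_k$ have square roots in $R$. Put $b_k=m_k+\dots+m_r$ and
$N=b_1+\dots+b_r$. In \S\ref{S:U}, we define a Hopf algebra $\BU$. It is a form of $U_q(\Fgl_N)$ which has divided
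powers along the parabolic subalgebra with blocks $b_1,\dots,b_r$, and has none along the opposite nilradical.
It has a parabolic category $\CO$, in which the $Q_k$ enter through a twist of the weights.
In Theorem \ref{Thm embed}, we prove that there is an \emph{exact} functor
\[
\Phi:\ZC_{n,r}\longrightarrow\CO
\]
which sends Weyl modules to parabolic Verma modules and satisfies
\[
\Ext^i_{\ZC_{n,r}}(M,M')\cong\Ext^i_{\CO}(\Phi M,\Phi M')\qquad\text{for all }M,M'\text{ and all }i\geq0 .
\]
The characteristic of $R$ and the order of $q$ are arbitrary, and the $Q_k$ may coincide.

\para
In Theorem \ref{Thm tensor}, we prove that $\ZC_r$ is a module category over $\ZC_1$, under a product $*$ which is
exact in both variables and preserves Weyl filtrations. The functor $\Phi$ turns $*$ into the tensor product given
by the coproduct of $\BU$. Since $\ZC_1$ is braided, this makes $\ZC_r$ a bimodule category, as expected in
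\cite{W1}. Proposition \ref{Prop unique} characterizes $*$. Combined with \cite{RSVV}, it shows that over $\CC$ the
product $*$ is the Kazhdan--Lusztig product (Corollary \ref{Cor KL}). We thus obtain a Kazhdan--Lusztig
correspondence, at the level of abelian categories, for the polynomial part of $\mathbf O$.
We make no claim about the rest of $\mathbf O$.

\para
In Theorem \ref{Thm class}, we prove that $\ZC_r$ has an exact tensor product satisfying \eqref{LR} in the
Grothendieck group if and only if
\[
q^2=1,\qquad\text{or}\qquad Q_k/Q_l\notin q^{2\ZZ}\ \text{ for all }k\neq l .
\]
Wada's conjecture concerns generic parameters, where $\ZC_r$ is semisimple and has such a product.
Nevertheless, we show in Theorem \ref{Thm conj} that the conjecture fails for every $r\geq2$ and every $\Bm$.

\para
The model for $\Phi$ is the work of Brundan and Kleshchev \cite{BK}, who realized degenerate cyclotomic Schur
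algebras in the parabolic category $\CO$ of $\Fgl_N(\CC)$. Our leading term argument in \S\ref{S:End} adapts
theirs. The action of the Ariki--Koike algebra by double braidings is well known; see \cite{OR}, and \cite{LV}
for parabolic Verma modules at generic parameters. For Borel subalgebras, the mixed quantum group is due to
Gaitsgory \cite{G}. Its category $\CO$ is studied in \cite{Si} and \cite{Lo2}, and Chen and Fu \cite{CF} proved that
it is derived equivalent to an affine category $\CO$, away from small roots of unity.
The functor $M\mapsto M*Z$ for $Z$ of degree one is the induction functor of \cite{W2}. Over $\CC$, an exact action of
$\ZC_1$ can also be transported from rational Cherednik algebras \cite{BE}; this is not available in positive
characteristic. A diagrammatic description of the projective objects of $\ZC_r$ is given in \cite{SSW}.

The main difficulty is the exactness of $\Phi$. The modules in its image need not be projective in any obvious
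truncation of $\CO$, so the argument of \cite{BK} does not apply. We prove instead an acyclicity lemma for
equivariant modules over quantum matrices (Lemma \ref{Lem acyclic}). It is suggested by the acyclicity lemma
of Peskine and Szpiro \cite{PS} and its use for Schur complexes in \cite{ABW}, but tensor products with polynomial
modules take the place of localization.

\section{Notation}

\para
We also write $q$ for an indeterminate, and put $\CZ=\ZZ[q,q^{-1}]$. All complexes are bounded and lie in
homological degrees $\geq0$. A complex is \emph{acyclic} if $H_j=0$ for all $j>0$. For a composition $\beta$,
we write $|\beta|$ for its size and $\beta^\circ$ for the reversed composition.

\para\textbf{Quantum general linear groups.}
The algebra $U_q(\Fgl_N)$ over $\QQ(q)$ has generators $E_i,F_i,K_j^{\pm1}$, antipode $S$, and coproduct
\[
\varDelta E_i=E_i\otimes K_iK_{i+1}^{-1}+1\otimes E_i,\qquad
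\varDelta F_i=F_i\otimes1+K_i^{-1}K_{i+1}\otimes F_i,\qquad \varDelta K_j=K_j\otimes K_j .
\]
Let $V$ be the vector representation, with basis $e_1,\dots,e_N$ of weights $\ve_1,\dots,\ve_N$. Its braiding $T$
satisfies $(T-q)(T+q^{-1})=0$, $T(e_i\otimes e_i)=q\,e_i\otimes e_i$ and $T(e_i\otimes e_j)=e_j\otimes e_i$ for $i<j$.
We write $\Rep GL(V)$ for the category of locally finite $\ZZ^N$-graded modules of type $1$ for Lusztig's
form \cite{Lu}, specialized to $R$. The two duals of a finite dimensional module are identified through the
diagonal operator which implements $S^2$. We have $\Ext^i(X,W\otimes Y^*)\cong\Ext^i(X\otimes Y,W)$.

A module is \emph{polynomial} if its weights lie in $\ZZ_{\geq0}^N$. Let $\G^dV\subset V^{\otimes d}$ be the
subspace on which every $T_i$ acts as $q$, and put $\G^\beta V=\G^{\beta_1}V\otimes\G^{\beta_2}V\otimes\cdots$.
For $\beta\in\ZZ_{\geq0}^N$, put $e^\beta=e_1^{\otimes\beta_1}\otimes\dots\otimes e_N^{\otimes\beta_N}\in\G^\beta V$.
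We use the following standard facts (\cite{D1}, \cite{D2}).
\begin{itemize}
\item[(P1)] The vector $e^\beta$ generates $\G^\beta V$. For polynomial $W$, evaluation at $e^\beta$ gives
$\Hom(\G^\beta V,W)\cong W_\beta$.
\item[(P2)] Extension groups between polynomial modules are the same in $\Rep GL(V)$ as in the category of
polynomial modules. In particular, $\Ext^i(\G^\beta V,W)=0$ for $i>0$.
\item[(P3)] Tensor products and restriction to Levi subgroups preserve Weyl filtrations.
\end{itemize}

\para\label{qmat}\textbf{Quantum matrices.}
Let $V'$ and $V''$ be vector representations of dimensions $b$ and $s$. The braiding $T^*$ of $V'^*$ has the same
form as $T$ in the basis $e_b^*,\dots,e_1^*$. Divide the tensor algebra of $V''\otimes V'^*$ by the image of
$T\otimes1-1\otimes T^*$, and let $A=A(V',V'')$ be the opposite algebra. With the order of the rows reversed,
the generators $\xi_{ij}=e_j\otimes e_i^*$ satisfy the usual relations of quantum matrices \cite[Chapter 9]{KS}.
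Hence ordered monomials form a basis of $A$, and each column spans a $q$-symmetric algebra of $V'^*$.
This gives the following.
\begin{itemize}
\item[(M1)] The subspace of $A$ of weight $\beta\in\ZZ_{\geq0}^s$ for $GL(V'')$ is the $GL(V')$-module
$(\G^{\beta^\circ}V')^*$.
\item[(M2)] If $s\leq b$, there is an algebra homomorphism $\epsilon:A\to R$ with $\epsilon(\xi_{ij})=\delta_{i+j,b+1}$.
On the subspace in (M1), it is evaluation at $e_{b-s+1}^{\otimes\beta_s}\otimes\dots\otimes e_b^{\otimes\beta_1}$.
\end{itemize}
A left $A$-module $Y$ is \emph{equivariant} for a quantum group acting on $A$ and $Y$ if the map
$Y\otimes A\to Y$, $y\otimes a\mapsto ay$, is a homomorphism. The free module $W\otimes A$ is an example.

\section{Review of cyclotomic $q$-Schur algebras}

We collect the facts which we need from \cite{DJM} (see also \cite{M}), in the normalization of \cite{W1}.

\para
The algebra $\He_n=\He_{n,r}$ has generators $T_0,\dots,T_{n-1}$. They satisfy the braid relations of type $B_n$,
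together with $\prod_{k=0}^{r-1}(T_0-Q_k)=0$ and $(T_i-q)(T_i+q^{-1})=0$ for $i\geq1$. Let $H_n$ be the subalgebra
generated by $T_1,\dots,T_{n-1}$. The elements $L_1=T_0$ and $L_{i+1}=T_iL_iT_i$ commute, and symmetric
polynomials in them are central. By \cite{AK}, the monomials $L^a=L_1^{a_1}\cdots L_n^{a_n}$ with $0\leq a_i<r$
form a basis of $\He_n$ as a right $H_n$-module. By \cite{MM}, $\He_n$ is self-injective.

\begin{lem}\label{Lem top}
Every non-zero left ideal of $\He_n$ contains an element in which the coefficient of $(L_1\cdots L_n)^{r-1}$ is
non-zero.
\end{lem}

\begin{proof}
Let $h=\sum L^ah_a\neq0$, and put $t=(r-1,\dots,r-1)$. Order the exponents lexicographically, reading from the right,
and let $a$ be maximal with $h_a\neq0$. Let $a'<a$, and let $i$ be the last position where they differ. Then
\[
L^{t-a+a'}\in\He_{i-1}\,L_i^{\,p}\,L_{i+1}^{r-1}\cdots L_n^{r-1}\qquad\text{with }p<r-1 .
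\]
Since $H_{i-1}$ commutes with $L_i,\dots,L_n$, this element does not involve $L^t$. So the coefficient of $L^t$
in $L^{t-a}h$ is $h_a$.
\end{proof}

\para
For an $r$-tuple $\mu=(\mu^{(1)},\dots,\mu^{(r)})$ of compositions of total size $n$, put
$a_k=|\mu^{(1)}|+\dots+|\mu^{(k)}|$ and
\[
x_\mu=\sum_{w\in\mathfrak S_\mu}q^{\ell(w)}T_w,\quad
g_\mu=\prod_{k=1}^{r-1}\prod_{i=1}^{a_k}(L_i-Q_k),\quad m_\mu=x_\mu g_\mu,\quad M^\mu=m_\mu\He_n .
\]
Parts equal to zero have no effect here. For $\omega=(\emptyset,\dots,\emptyset,(1^n))$ we have $M^\omega=\He_n$.
Let $\vL_{n,r}(\Bm)$ be the set of those $\mu$ with $\mu^{(k)}\in\ZZ_{\geq0}^{m_k}$. Then
\[
\Sc=\Sc_{n,r}(\Bm)=\End_{\He_n}\Big(\bigoplus_{\mu\in\vL_{n,r}(\Bm)}M^\mu\Big).
\]
We use right $\Sc$-modules; the cellular anti-involution converts them into left modules. Let $1_\mu$ be the
projection to $M^\mu$. Put $M_\mu=M1_\mu$ and $P_\mu=1_\mu\Sc$.

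Assume that all $m_k\geq n$. Then $\Sc$ is cellular and quasi-hereditary, so it has finite global dimension.
The Weyl modules $\D(\la)$ and their simple quotients $L(\la)$ are indexed by the $r$-partitions $\la$ of $n$.
The module $\D(\la)$ is the largest quotient of $P_\la$ whose weights are all dominated by $\la$.
Let $K_{\la\mu}$ be the number of semistandard tableaux of shape $\la$ and weight $\mu$. Then
\begin{equation}\label{dims}
\dim\D(\la)_\mu=K_{\la\mu},\qquad \dim\Hom_{\He_n}(M^\mu,M^\nu)=\sum_\la K_{\la\mu}K_{\la\nu}.
\end{equation}
By \cite[Proposition 9.4]{W1}, for sets of variables $\by^{(1)},\dots,\by^{(r)}$ we have
\begin{equation}\label{char}
\sum_\mu K_{\la\mu}\,\by^\mu=\prod_{k=1}^r s_{\la^{(k)}}(\by^{(k)}\cup\dots\cup\by^{(r)}),
\end{equation}
where $s$ denotes a Schur function. The node in row $i$ and column $j$ of the $k$-th component has residue
$q^{2(j-i)}Q_{k-1}$. A symmetric polynomial in $L_1,\dots,L_n$ acts on $\D(\la)$ by its value at the residues
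of $\la$ \cite{JM}. So $\ZC_{n,r}$ is a direct sum of subcategories indexed by multisets of residues.

\section{The algebra $\BU$ and its category $\CO$}\label{S:U}

In this section, we define the Hopf algebra $\BU$ and describe its structure in terms of quantum matrices.

\para\label{setup}
Until the end of \S\ref{S:embed}, we fix $n\geq1$ and $\Bm$ with all $m_k\geq n$. Put
\[
b_k=m_k+\dots+m_r,\qquad N_k=b_1+\dots+b_k,\qquad N=N_r,\qquad I_k=\{N_{k-1}+1,\dots,N_k\}.
\]
Let $V_k$ be the span of the $e_i$ with $i\in I_k$, and put $V_{\leq k}=V_{<k+1}=V_1\oplus\dots\oplus V_k$.
We assume that there are $z_1,\dots,z_r\in R$ such that $z_k^2=q^{2N_{k-1}}Q_{k-1}$.

Let $\BU_\sL$ be the $\CZ$-subalgebra of $U_q(\Fgl_N)$ generated by the $K_j^{\pm1}$ and the divided powers of
$E_i$ and $F_i$ for $i\notin\{N_1,\dots,N_{r-1}\}$. Let $\BU_\sP$ be generated by $\BU_\sL$ and the divided powers of
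all $E_i$. Put $\sG=GL(V)$, and define $\Rep\sP$, $\Rep\sL$ and polynomial modules as for $\sG$.
Each $V_{\leq k}$ is a $\sP$-submodule of $V$. An $\sL$-module is regarded as a $\sP$-module on which the divided
powers of $E_{N_1},\dots,E_{N_{r-1}}$ act as zero.

\para
Let $\rho$ be the representation on $V$, and let $\mathcal R$ be the universal $R$-matrix, with its first factor in
the upper Borel part. Put $\ell=(\rho\otimes1)\mathcal R=\sum_{i\leq j}e_{ij}\otimes\ell_{ij}$.
We recall the standard properties of this matrix \cite[Chapter 8]{KS}. The entry $\ell_{ij}$ lies in the lower Borel
part of Lusztig's form and has weight $\ve_j-\ve_i$. We have $\ell_{ii}=K_i$, $\ell_{i,i+1}=(q-q^{-1})K_iF_i$,
$\varDelta\ell_{ij}=\sum_p\ell_{pj}\otimes\ell_{ip}$ and $S^{-1}(\ell)=\ell^{-1}$. For $u\in U_q(\Fgl_N)$,
\begin{equation}\label{intertwine}
\ell\cdot\sum\rho(u_{(1)})\otimes u_{(2)}=\sum\rho(u_{(2)})\otimes u_{(1)}\cdot\ell .
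\end{equation}
The entries satisfy the relations of quantum matrices. Namely, entries in one row or column commute up to a power
of $q$, and for $i<i'$, $j<j'$ we have
\begin{equation}\label{RTT}
[\ell_{ij'},\ell_{i'j}]=0,\qquad[\ell_{ij},\ell_{i'j'}]=\pm(q-q^{-1})\ell_{ij'}\ell_{i'j}.
\end{equation}

\begin{definition}
Let $\BU$ be the $\CZ$-subalgebra of $U_q(\Fgl_N)$ generated by $\BU_\sP$ and all $\ell_{ij}$.
\end{definition}

\para
Let $\ell_\sL$ be the block diagonal part of $\ell$. It is invertible over $\BU_\sL$. Put $\xi=\ell\,\ell_\sL^{-1}$.
For $k<l$, let $\Xi_{kl}$ be the $\CZ$-span of the entries $\xi_{ij}$ with $i\in I_k$ and $j\in I_l$. We call these
entries \emph{generators}, of \emph{depth} $\binom{l-k}{2}$. The depth of a product of generators is the sum of their depths.

Let $\CN$ be the algebra generated by all generators. Let $A_{kl}$ be its subalgebra generated by $\Xi_{kl}$, and let
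$A_{<l,l}$ be generated by the $\Xi_{kl}$ with $k<l$. Let $\CN^{(t)}$ be the span of all products of generators
of depth $\geq t$. It is a two-sided ideal of $\CN$. Finally, put $u\triangleright a=\sum u_{(2)}\,a\,S^{-1}(u_{(1)})$, so that
\begin{equation}\label{adj}
ua=\sum(u_{(2)}\triangleright a)\,u_{(1)} .
\end{equation}

\begin{prop}\label{Prop PBW}\
\begin{enumerate}
\item The multiplication $\CN\otimes\BU_\sP\to\BU$ is bijective.
\item The action $\triangleright$ of $\BU_\sL$ preserves each $\Xi_{kl}$. Under $\triangleright$, we have
$A_{<l,l}\cong A(V_{<l},V_l)$ equivariantly for $GL(V_{<l})\times GL(V_l)$, and $A_{kl}\cong A(V_k,V_l)$.
\item For any ordering of the pairs $k<l$, the multiplication $\bigotimes A_{kl}\to\CN$ is bijective.
The resulting products of ordered monomials of depth $\geq t$ form a basis of $\CN^{(t)}$.
\end{enumerate}
In particular, $\BU$ is $\CZ$-free, and it is a Hopf subalgebra of Lusztig's form.
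\end{prop}

\begin{proof}
(i) For $u\in\BU_\sP$, the relation \eqref{intertwine} gives $u\ell_{ij}\in\sum\ell_{i'j'}\BU_\sP$. Hence
\begin{equation}\label{straighten}
\BU_\sP\,\xi_{ij}\subset\BU_\sP+\sum\xi_{i'j'}\BU_\sP ,
\end{equation}
and $\BU=\CN\BU_\sP$. Let $\pi$ be the Hopf projection of the lower Borel part onto its Levi part. In leg notation,
$(1\otimes\varDelta)\xi=\ell^{(13)}\xi^{(12)}(\ell_\sL^{(13)})^{-1}$, and $\pi(\xi)=1$. So, for $a\in\CN$ and $h$ in
the Levi part,
\[
(\pi\otimes1)\varDelta(ah)=\sum h_{(1)}\otimes ah_{(2)} .
\]
Using the antipode, we recover $a\otimes h$ from the right hand side. Together with the triangular decomposition,
this proves injectivity. Since $\BU$ spans $U_q(\Fgl_N)$, the algebra $\CN$ has the same character as a polynomial
ring in the generators.

(ii) The matrix $\ell_\sL$ satisfies \eqref{intertwine} for $u\in\BU_\sL$. Hence $\xi$ commutes with
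$\sum\rho(u_{(2)})\otimes u_{(1)}$. This says that $\Xi_{kl}\cong V_l\otimes V_k^*$ under $\triangleright$, with
$\xi_{ij}$ corresponding to $e_j\otimes e_i^*$. The $l$-th block column of $\xi$ is the off-diagonal block of the
matrix defined in the same way for $V_{<l}\oplus V_l$. So we may assume that $r=2$.

Over $\QQ(q)$, the module $\Xi_{12}\otimes\Xi_{12}$ is multiplicity free. By (i), the kernel of the multiplication on it
has the character of an exterior square. This kernel is therefore
$(S^2V_2\otimes\Lambda^2V_1^*)\oplus(\Lambda^2V_2\otimes S^2V_1^*)$, which is the image of $T\otimes1-1\otimes T^*$.
Thus $\CN$ is a quotient of $A(V_1,V_2)$, and the characters agree. The assertion for $A_{kl}$ follows by taking
a subset of the rows.

(iii) Put $\Xi_{kk}=\CZ$, and $\Xi_{kl}=0$ for $k>l$. The entries of the $(k,l)$-block of $\ell$ generate the right
$\BU_\sL$-module $\Xi_{kl}\BU_\sL$, and this module contains $\BU_\sL\Xi_{kl}$. So \eqref{RTT} and (i) give
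$\Xi_{kl}\Xi_{k'l'}=\Xi_{k'l'}\Xi_{kl}$, except when $k<k'$ and $l<l'$, or the reverse. If $k<k'$ and $l<l'$, the two
products agree modulo $\Xi_{kl'}\Xi_{k'l}$, whose depth is larger by $(k'-k)(l'-l)>0$.
Depth is bounded on each weight space. By descending induction on $t$, the stated products span $\CN^{(t)}$.
They are independent by the character of $\CN$.
\end{proof}

\para\label{catO}\textbf{Category $\CO$.}
We now specialize to $R$. Let $R_z$ be the one-dimensional $\BU_\sP$-module of degree zero on which $K_j$ acts as
$z_k$ for $j\in I_k$. Let $\CO$ be the category of $\ZZ^N$-graded $\BU$-modules whose restriction to $\BU_\sP$ has the
form $R_z\otimes Y$ with $Y\in\Rep\sP$. The factor $R_z$ only rescales the $K_j$, and we omit it when we restrict
to $\sP$. For $W\in\Rep\sP$, put
\[
\Ind W=\BU\otimes_{\BU_\sP}(R_z\otimes W).
\]
It lies in $\CO$ by \eqref{straighten}. It is a free $\CN$-module, and $\Ind W\cong W\otimes\CN$ as $\sL$-modules by
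\eqref{adj}. The functors $\Ind$ and restriction are exact and adjoint, so
$\Ext^i_\CO(\Ind W,Y)\cong\Ext^i_\sP(W,Y)$. For $Z\in\Rep\sG$, the category $\CO$ is stable under $-\otimes Z$, and
the tensor identity for Hopf algebras gives
\begin{equation}\label{tensor id}
(\Ind W)\otimes Z\cong\Ind(W\otimes Z).
\end{equation}
For an $r$-partition $\la$ of size at most $n$, let $\D_\sL(\la)$ be the outer tensor product of the Weyl modules of
$GL(V_k)$ with highest weights $\la^{(k)}$. The \emph{parabolic Verma module} is $\MM(\la)=\Ind\D_\sL(\la)$.

Put $\CA=\CN/\CN^{(1)}$ and $A_k=A_{k,k+1}$. Then $\CA=A_1\otimes\dots\otimes A_{r-1}$, with the factors in any order,
and $\CA$ is graded by the number of generators. For $Y\in\CO$, put $\ol Y=Y/\CN^{(1)}Y$. This is an
$\sL$-equivariant $\CA$-module, and $\ol{\Ind W}=W\otimes\CA$.

\section{Extensions between induced modules}

In this section, we compute homomorphisms and extensions by removing one block at a time.

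\para
Assume that $r\geq2$. Let $\sP'$ and $\sL'$ be the parabolic and Levi subgroups of $GL(V_{<r})$ with blocks
$I_1,\dots,I_{r-1}$, and put $\sH=\sP'\times GL(V_r)$. We inflate $\sP'$-modules to $\sP$. For $\beta\in\ZZ^{I_r}$,
let $Y[\beta]$ be the sum of the weight spaces of $Y$ whose weights restrict to $\beta$ on $I_r$. Let $\Rep^+\sP$ and
$\Rep^+\sH$ consist of the modules with $Y[\beta]=0$ unless $\beta\geq0$.

\begin{lem}\label{Lem peel}
Let $X$ be a finite dimensional $\sP'$-module, $\beta\in\ZZ_{\geq0}^{I_r}$ and $Y\in\Rep^+\sP$. Then
\[
\Ext^i_\sP(X\otimes\G^\beta V,Y)\cong\Ext^i_{\sP'}(X,Y[\beta])\qquad(i\geq0).
\]
For $i=0$, the isomorphism is restriction to $X\otimes e^\beta$, where $e^\beta\in\G^\beta V_r$.
\end{lem}

\begin{proof}
Consider the ordered products of divided powers of root vectors of weights $\ve_i-\ve_j$ with $i\notin I_r$ and
$j\in I_r$. We apply Lusztig's PBW theorem \cite{Lu} for suitable reduced words. It shows that $\BU_\sP$ is a free
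left $\BU_\sH$-module with a basis of such products. It also shows that
$\BU_\sP=\BU_{GL(V_r)}\,\mathbf E\,\BU_{\sP'}$, where $\mathbf E$ is spanned by such products.

The vector $e^\beta$ generates $\G^\beta V$ over $\sG$. For reasons of weight, it is killed by the divided powers of
root vectors outside $\sP$. So it generates $\G^\beta V$ over $\sP$, and $X\otimes e^\beta$ generates $X\otimes\G^\beta V$.

Given $f\in\Hom_{\sP'}(X,Y[\beta])$, let $D\subset(X\otimes\G^\beta V)\oplus Y$ be the submodule generated by the
vectors $(x\otimes e^\beta,f(x))$. They form a $\sP'$-submodule. A product in $\mathbf E$ which lowers the weight on $I_r$ by
$a$ kills these vectors unless $a\leq\beta$, and there are $\dim\G^aV_{<r}$ such products. By (P1), a vector in
$D[\beta-a]$ generates a $GL(V_r)$-module of dimension at most $\dim\G^{\beta-a}V_r$. Hence
\[
\dim D\leq\dim X\sum_{0\le a\leq\beta}\dim\G^aV_{<r}\,\dim\G^{\beta-a}V_r=\dim(X\otimes\G^\beta V).
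\]
As $D$ maps onto $X\otimes\G^\beta V$, it is the graph of an extension of $f$. This proves the case $i=0$.

Both sides are cohomological $\delta$-functors on $\Rep^+\sP$, so it remains to show that both are effaceable.
The right adjoint $\coind$ of restriction from $\sP$ to $\sH$ is exact, by the freeness above. It changes weights by
sums of $\ve_j-\ve_i$ with $i\notin I_r$ and $j\in I_r$. Embed $Y$ in an injective object $J$ of $\Rep^+\sH$.
Then $\coind J$ is an injective object of $\Rep^+\sP$ containing $Y$. The module $(\coind J)[\beta]$ is
injective over $\sP'$, since $X\mapsto X\otimes\G^\beta V$ is exact. On the other hand,
\[
\Ext^i_\sP(X\otimes\G^\beta V,\coind J)=\Ext^i_\sH(X\otimes\G^\beta V,J).
\]
The module $J$ is a summand of a sum of outer tensor products of an injective $\sP'$-module with an injective
polynomial $GL(V_r)$-module. So this group vanishes for $i>0$ by (P2).
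\end{proof}

\para
For an $r$-tuple $\mu$ of compositions, put
\[
\G^\mu=\G^{\mu^{(1)}}V_{\leq1}\otimes\dots\otimes\G^{\mu^{(r)}}V_{\leq r},\qquad
\ol\G^\mu=\G^{\mu^{(1)}}V_1\otimes\dots\otimes\G^{\mu^{(r)}}V_r,\qquad\PP_\mu=\Ind\G^\mu .
\]
Here $\G^\mu$ is a $\sP$-module and $\ol\G^\mu$ is an $\sL$-submodule of it. Restriction to $\ol\G^\mu$ gives a map,
natural in $Y\in\CO$,
\begin{equation}\label{bar}
\Hom_\CO(\PP_\mu,Y)=\Hom_\sP(\G^\mu,Y)\longrightarrow\Hom_\sL(\ol\G^\mu,\ol Y).
\end{equation}
We write characters of $\sL$-modules in sets of variables $\bx^{(1)},\dots,\bx^{(r)}$, and put
$s_\la=\prod_ks_{\la^{(k)}}(\bx^{(k)})$.

\begin{prop}\label{Prop Ext}
Let $|\mu|\leq n$. Let $W$ be a finite dimensional polynomial $\sP$-module of degree $|\mu|$, with
$\ch W=\sum c_\la s_\la$, and put $Y=\Ind W$. Then $\Ext^i_\CO(\PP_\mu,Y)=0$ for $i>0$, the map \eqref{bar} is
bijective, and $\dim\Hom_\CO(\PP_\mu,Y)=\sum c_\la K_{\la\mu}$.
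\end{prop}

\begin{proof}
We use induction on $r$, assuming only that $b_k\geq n$ for all $k$. For $r=1$, this is (P1) and (P2).
Let $r\geq2$. By adding or deleting zeros, we may take $\beta=\mu^{(r)}\in\ZZ_{\geq0}^{I_r}$. Write
$\G^\mu=X\otimes\G^\beta V$, and let $\Ind'$ denote induction for the first $r-1$ blocks.
Apply Proposition \ref{Prop PBW} with the last block column on the left. By \eqref{adj} and (M1), we obtain
$Y\in\Rep^+\sP$ and
\begin{align*}
Y[\beta]&\cong\bigoplus_{0\le a\leq\beta}\Ind'(W[\beta-a])\otimes(\G^{a^\circ}V_{<r})^*&&\text{as $\sP'$-modules},\\
\ol Y[\beta]&\cong\bigoplus_{0\le a\leq\beta}\ol{\Ind'(W[\beta-a])}\otimes(\G^{a^\circ}V_{r-1})^*&&\text{as $\sL'$-modules}.
\end{align*}
On the second factors, the map $Y\to\ol Y$ is restriction of linear forms. Lemma \ref{Lem peel} now gives
\[
\Ext^i_\sP(\G^\mu,Y)\cong\bigoplus_a\Ext^i_{\sP'}\big(X\otimes\G^{a^\circ}V_{<r},\ \Ind'(W[\beta-a])\big).
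\]
We have $X\otimes\G^{a^\circ}V_{<r}=\G^{\mu'}$, where $\mu'$ is obtained from $(\mu^{(1)},\dots,\mu^{(r-1)})$ by appending
$a^\circ$ to the last component. By (P1), the group $\Hom_\sL(\ol\G^\mu,\ol Y)$ decomposes in the same way, and
\eqref{bar} is the direct sum of the corresponding maps for the $\mu'$. The first two assertions follow.

The same induction shows that the dimension is the coefficient of $\by^\mu$ in $\ch W$ after the substitution
$\bx^{(k)}\mapsto\by^{(k)}\cup\dots\cup\by^{(r)}$. By \eqref{char}, it equals $\sum c_\la K_{\la\mu}$.
\end{proof}

\begin{cor}\label{Cor dim}
For $\mu,\nu$ of size $n$, we have $\dim\Hom_\CO(\PP_\mu,\PP_\nu)=\dim\Hom_{\He_n}(M^\mu,M^\nu)$.
\end{cor}

\begin{proof}
The series $\sum_\nu\by^\nu\ch\G^\nu$ is the product of $(1-xy)^{-1}$ over $x\in\bx^{(k)}$ and $y\in\by^{(l)}$ with
$k\leq l$. The Cauchy identity and \eqref{char} give $\ch\G^\nu=\sum_\la K_{\la\nu}s_\la$. Now use \eqref{dims}.
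\end{proof}

\section{The cyclotomic $q$-Schur algebra as an endomorphism algebra in $\CO$}\label{S:End}

In this section, we identify the morphisms between the modules $\PP_\mu$.

\para
Let $\MM=\Ind R$, with generator $v$. By \eqref{tensor id}, $\PP_\omega=\MM\otimes V^{\otimes n}$, and each $\PP_\mu$
with $|\mu|=n$ is a submodule of it. For $Y\in\CO$, the $R$-matrix defines $\BU$-homomorphisms $c_{Y,V}$ and $c_{V,Y}$.
The matrix entries of $c_{Y,V}$ lie in the upper Borel part of $\BU_\sP$, and
$c_{V,Y}(e_j\otimes y)=\sum_i\ell_{ij}y\otimes e_i$. Let $T_0$ act on $\PP_\omega$ as $c_{V,\MM}c_{\MM,V}$, and let
$T_1,\dots,T_{n-1}$ act through the braiding of $V$. Put $g_k=\prod_{i=1}^n(L_i-Q_k)$.

\begin{lem}\label{Lem Hecke}
These operators define an action of $\He_n$ on $\PP_\omega$. We have $m_\mu\PP_\omega\subset\PP_\mu$, and $g_k$ maps
$\Ind(V_{\leq k+1}^{\otimes n})$ into $\Ind(V_{\leq k}^{\otimes n})$.
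\end{lem}

\begin{proof}
The braid relations are formal, and $L_i$ is the double braiding of $\MM\otimes V^{\otimes(i-1)}$ with $V$.
For $c=(c_1\leq\dots\leq c_n)$, put $\PP[c]=\Ind(V_{\leq c_1}\otimes\dots\otimes V_{\leq c_n})$.
All these objects are defined over $\CZ[z_1^{\pm1},\dots,z_r^{\pm1}]$, and $\PP[c]$ is a direct summand of $\PP_\omega$ over
this ring. So we may check relations, and inclusions into $\PP[c]$, when $q$ and the $z_k$ are indeterminates.

In that case, $\MM(\la)\otimes V$ is filtered by the modules $\MM(\la\cup\mathsf x)$, for the addable nodes
$\mathsf x$ of $\la$. If $\mathsf x$ lies in row $i$ of component $k$, put $p=N_{k-1}+i$. By the usual Casimir
calculation (\cite{OR}, \cite{LV}), the double braiding acts on this subquotient by
\[
z_k^2\,q^{2(\la_i^{(k)}-p+1)}=\res(\mathsf x).
\]
These scalars are distinct. Hence $\PP_\omega=\bigoplus_{\mathfrak t}\MM_{\mathfrak t}$, where $\mathfrak t$ runs over the
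standard tableaux with $n$ nodes. Here $\MM_{\mathfrak t}$ is a parabolic Verma module, on which $L_i$ acts by the
residue of $i$ in $\mathfrak t$. This gives the cyclotomic relation.

The module $\PP[c]$ is the submodule of $\PP[c_1,\dots,c_{n-1}]\otimes V$ generated by the weight spaces whose
weights $\gamma$ satisfy $\sum_{j>N_{c_n}}\gamma_j=0$. By induction on $n$, it is the sum of those $\MM_{\mathfrak t}$ for
which each $i$ lies in a component $\leq c_i$. The smallest entry in component $k+1$ of a tableau has residue $Q_k$.
This proves the assertion on $g_k$. It also shows that $g_\mu\PP_\omega\subset\PP[c]$, where $c$ is defined by
$a_{c_i-1}<i\leq a_{c_i}$. Indeed, if $i$ lies in a component $k+1>c_i$, then the smallest entry of that component is at most
$a_k$.

Finally, over $R$, the element $x_\mu$ maps $V_{\leq c_1}\otimes\dots\otimes V_{\leq c_n}$ into $\G^\mu$.
\end{proof}

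\begin{prop}\label{Prop faithful}
The homomorphism $\He_n\to\End_\CO(\PP_\omega)$ is bijective.
\end{prop}

\begin{proof}
By Corollary \ref{Cor dim}, it is enough to prove injectivity. Let $\CN_{\leq d}$ be the span of the products of at most
$d$ generators. By \eqref{straighten}, the coproduct formula and the antipode, we have
\[
\CF_d:=\CN_{\leq d}\,v\otimes V^{\otimes n}=\CN_{\leq d}\,(v\otimes V^{\otimes n}).
\]
The algebra $H_n$ preserves $\CF_d$, and $L_i\CF_d\subset\CF_{d+1}$.

\emph{Step 1. If $0\neq u\in V_{k+1}^{\otimes n}$, then $g_k(v\otimes u)\neq0$.}
Consider the component in $\MM\otimes V_k^{\otimes n}$. For reasons of weight, $\CF_{n-1}$ does not contribute to it.
So we may replace $g_k$ by
\[
L_1\cdots L_n=c_{V^{\otimes n},\MM}\,c_{\MM,V^{\otimes n}}\,T_{w_0}^2 .
\]
Write $T_{w_0}^2u=\sum u_{\mathbf j}\,e_{j_1}\otimes\dots\otimes e_{j_n}$. The component is then
\begin{equation}\label{coaction}
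z_{k+1}^n\sum_{\mathbf i\in I_k^n,\ \mathbf j\in I_{k+1}^n}u_{\mathbf j}\,
\ell_{i_1j_1}\cdots\ell_{i_nj_n}v\otimes e_{i_1}\otimes\dots\otimes e_{i_n}.
\end{equation}
The $\ell_{ij}$ with $i\in I_k$ and $j\in I_{k+1}$ satisfy the relations of the algebra $B$ of quantum
$b_k\times b_{k+1}$ matrices. Their products of length $n$, applied to $v$, span $\Xi_{k,k+1}^{\,n}v$.
Comparing dimensions, we see that the degree $n$ part of $B$ embeds in $\MM$. Since $b_k\geq b_{k+1}$, the algebra $B$
has a character which sends its matrix to an identity matrix followed by zero rows. Applying it, we see that
\eqref{coaction} is non-zero.

\emph{Step 2.}
Let $\zeta_k(u)$ be the image of $g_k(v\otimes u)$ in $\ol{\PP_\omega}=V^{\otimes n}\otimes\CA$.
By Lemma \ref{Lem Hecke}, it lies in $V_{\leq k}^{\otimes n}\otimes\CA$, and it has degree at most $n$.
Comparing weights, we find that it lies in $V_k^{\otimes n}\otimes A_k$ and has degree exactly $n$.
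We claim that $\zeta_k$ is injective.

Let $u\neq0$ be a weight vector, of weight $\beta$. Let $\mu$ have $\beta$ as its $(k+1)$-th component and be empty
elsewhere. By (P1), there is a homomorphism $\G^\mu=\G^\beta V_{\leq k+1}\to V^{\otimes n}$ with $e^\beta\mapsto u$.
Induce it and compose with $g_k$. By Step 1, we get a non-zero map $\PP_\mu\to\PP_\omega$. By Proposition
\ref{Prop Ext}, its image under \eqref{bar} is non-zero. As $e^\beta$ generates $\ol\G^\mu$, we have $\zeta_k(u)\neq0$.

\emph{Step 3.}
Suppose that the kernel is non-zero. By Lemma \ref{Lem top}, it contains an element
\[
h=g_1\cdots g_{r-1}h_0+\sum_{|a|<n(r-1)}L^ah_a\qquad(h_0,h_a\in H_n,\ h_0\neq0).
\]
Since $b_r\geq n$, there is $u\in V_r^{\otimes n}$ with $h_0u\neq0$. The operators $g_k$ are $\CN$-linear.
So the part of degree $n(r-1)$ of the image of $h(v\otimes u)$ in $\ol{\PP_\omega}$ is
\[
(\zeta_1\otimes1)\cdots(\zeta_{r-2}\otimes1)\,\zeta_{r-1}(h_0u)\ \in\ V_1^{\otimes n}\otimes A_1\otimes\dots\otimes A_{r-1}.
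\]
It is non-zero by Step 2, which is a contradiction.
\end{proof}

\begin{prop}\label{Prop End}
For $\mu,\nu$ of size $n$, there are isomorphisms
$\Hom_\CO(\PP_\mu,\PP_\nu)\cong\Hom_{\He_n}(M^\mu,M^\nu)$ compatible with composition.
Left multiplication by $h\in\He_n$ corresponds to the restriction of the action of $h$ on $\PP_\omega$.
\end{prop}

\begin{proof}
Identify $\End(\PP_\omega)$ with $\He_n$. By Lemma \ref{Lem Hecke}, we have $M^\mu\subset\Hom(\PP_\omega,\PP_\mu)$, and
equality holds by Corollary \ref{Cor dim}. So the functor $\Hom(\PP_\omega,-)$ gives the required maps.

Let $\nu=\omega$. Since $\He_n$ is self-injective, every homomorphism $M^\mu\to\He_n$ is left multiplication by some
$h$, and so it is the image of $h|_{\PP_\mu}$. Thus the map is surjective, hence bijective by Corollary \ref{Cor dim}.
For general $\nu$, it is injective because $\PP_\nu\subset\PP_\omega$. It is then bijective by Corollary \ref{Cor dim} again.
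\end{proof}

\section{The embedding of $\ZC_{n,r}$ into $\CO$}\label{S:embed}

In this section, we prove the acyclicity lemma, and deduce the main theorem from it.

\para
Let $V'$ and $V''$ have dimensions $b=m+s$ and $s$, where $m,s\geq1$. Put $G=GL(V')$ and $A=A(V',V'')$.
For $Y\in\Rep G$, put
\[
\Pi(Y)=\bigoplus_{\alpha\in\ZZ_{\geq0}^m}\Hom_G(\G^\alpha V',Y).
\]

\begin{lem}\label{Lem detect}
Let $Y\neq0$ be a $G$-module in which every weight has at most $m$ positive entries. Then $\Pi(Z\otimes Y)\neq0$ for some
finite dimensional polynomial module $Z$.
\end{lem}

\begin{proof}
We may assume that $Y$ is simple, of highest weight $\gamma$. Then $\gamma_{m+1}\leq0$. Choose
$c\geq\gamma_1-\gamma_b$. The weight
\[
\eta=(c-\gamma_m,\dots,c-\gamma_1,\ -\gamma_b,\dots,-\gamma_{m+1})
\]
is dominant and polynomial. Let $Z$ be the simple module of highest weight $\eta$.

Let $Y_0\subset Y$ and $Z_0\subset Z$ be the submodules generated by the highest weight vectors over the Levi subgroup
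$GL_m\times GL_s$. The divided powers of $E_m$ kill them. So their singular vectors are singular for $G$, and they are simple.
By the choice of $\eta$, we have $Z_0\cong\det_m^c\otimes Y_0^*$, where $\det_m$ is the determinant of $GL_m$.
Hence $Z_0\otimes Y_0$ contains $\det_m^c$. This line is spanned by a $G$-singular vector of weight $(c^m,0^s)$.
It generates a polynomial submodule of $Z\otimes Y$, and (P1) gives $\Hom_G(\G^{(c^m)}V',Z\otimes Y)\neq0$.
\end{proof}

\begin{lem}\label{Lem acyclic}
Let $C$ be a complex of $G$-equivariant $A$-modules. Assume that each term is a direct summand of a module $W\otimes A$,
where $W$ is polynomial with all degrees $\leq m$. If $\Pi(C)$ is acyclic, then $C$ is acyclic.
\end{lem}

\begin{proof}
Let $W$ be any polynomial module. By (M1),
\[
\Ext^i_G(\G^\alpha V',W\otimes A)\cong\bigoplus_{\beta\in\ZZ_{\geq0}^s}\Ext^i_G(\G^\alpha V'\otimes\G^{\beta^\circ}V',W).
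\]
The composition $(\alpha,\beta^\circ)$ has $b$ parts. So these groups vanish for $i>0$, and for $i=0$ their sum over
$\alpha$ is $W$. Let $J=\ker\epsilon$. By (M2) and (P1), the natural map
\[
\Pi(Y)\longrightarrow Y/JY,\qquad f\longmapsto f(e^\alpha),
\]
is therefore bijective for $Y=W\otimes A$, and for its direct summands.

Let $Z$ be polynomial, and let $A$ act on $Z\otimes C$ through $C$. Its terms are summands of the equivariant modules
$(Z\otimes W)\otimes A$. Hence, as complexes of vector spaces,
\[
\Pi(Z\otimes C)\cong Z\otimes(C/JC)\cong Z\otimes\Pi(C).
\]
So $\Pi(Z\otimes C)$ is acyclic.

Suppose that $H_j(C)\neq0$ for some $j>0$, and take $j$ maximal. The module $B$ of boundaries in $C_j$ has a finite
resolution by $C_{j+1},C_{j+2},\dots$. The higher derived functors of $\Pi$ vanish on each $Z\otimes C_i$. By dimension
shifting, they vanish on $Z\otimes B$, and $\Pi(Z\otimes C_{j+1})\to\Pi(Z\otimes B)$ is surjective. It follows that
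\[
\Pi(Z\otimes H_j(C))\cong H_j(\Pi(Z\otimes C))=0 .
\]
But the weights of $A$ have no positive entries, so each weight of $C_j$ has at most $m$ positive entries.
This contradicts Lemma \ref{Lem detect}.
\end{proof}

\para
We return to the notation of \ref{setup}. Put $\sL_k=GL(V_k)\times\dots\times GL(V_r)$, and let $\CA_k\subset\CA$ be
the subalgebra generated by $A_k,\dots,A_{r-1}$.

\begin{lem}\label{Lem blocks}
Let $C$ be a complex of $\sL_k$-equivariant $\CA_k$-modules. Assume that each term is a direct summand of a module
$W\otimes\CA_k$, where $W$ is polynomial with all total degrees $\leq n$. If
\[
\Hom_{\sL_k}(\G^{\mu^{(k)}}V_k\otimes\dots\otimes\G^{\mu^{(r)}}V_r,\ C)
\]
is acyclic for all choices of $\mu^{(l)}\in\ZZ_{\geq0}^{m_l}$, then $C$ is acyclic.
\end{lem}

\begin{proof}
We use descending induction on $k$. For $k=r$, we have $\CA_r=R$ and $m_r=b_r$, and the assertion is (P1).
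Let $k<r$, and form $\Pi$ for $V'=V_k$, $V''=V_{k+1}$ and $m=m_k$. The group $GL(V_k)$ acts trivially on $\CA_{k+1}$.
The two orders of the factors in Proposition \ref{Prop PBW} (iii) give
\[
(W\otimes A_k)\otimes\CA_{k+1}\ \cong\ W\otimes\CA_k\ \cong\ (W\otimes\CA_{k+1})\otimes A_k .
\]
By the first isomorphism, $\Pi(W\otimes\CA_k)=\Pi(W\otimes A_k)\otimes\CA_{k+1}$. The $\sL_{k+1}$-module
$\Pi(W\otimes A_k)$ is polynomial. Its total degrees are at most $n$, because the generators have total degree zero.
So the induction hypothesis applies to $\Pi(C)$, and $\Pi(C)$ is acyclic. By the second isomorphism and $n\leq m_k$,
Lemma \ref{Lem acyclic} applies to $C$.
\end{proof}

\para
Put $\PP=\bigoplus_{\mu\in\vL_{n,r}(\Bm)}\PP_\mu$. By Proposition \ref{Prop End}, we have $\End_\CO(\PP)=\Sc$. Define
\[
\Phi:\ZC_{n,r}\longrightarrow\CO,\qquad\Phi(M)=M\otimes_\Sc\PP .
\]

\begin{thm}\label{Thm embed}
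Under the assumptions of \ref{setup}, the following hold.
\begin{enumerate}
\item The functor $\Phi$ is exact.
\item It induces isomorphisms $\Ext^i_\Sc(M,M')\cong\Ext^i_\CO(\Phi M,\Phi M')$ for all $M,M'$ and all $i\geq0$.
\item We have $\Phi(\D(\la))\cong\MM(\la)$.
\end{enumerate}
Thus $\ZC_{n,r}$ is equivalent to the smallest full subcategory of $\CO$ which contains the $\MM(\la)$ with $|\la|=n$
and is closed under extensions, kernels and cokernels.
\end{thm}

\begin{proof}
(i) Let $P_\bullet$ be a finite projective resolution of $M$, and put $C=\Phi(P_\bullet)$. We must show that $C$ is
acyclic. Its terms are summands of finite sums of modules $\PP_\nu$. By Propositions \ref{Prop Ext} and \ref{Prop End},
\[
\Hom_\sL(\ol\G^\mu,\ol C)\cong\Hom_\CO(\PP_\mu,C)\cong P_\bullet1_\mu\qquad(\mu\in\vL_{n,r}(\Bm)),
\]
and this complex is acyclic. For $|\mu|\neq n$, the left hand side is zero. By Lemma \ref{Lem blocks}, $\ol C$ is acyclic.

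Now filter $C$ by the subcomplexes $\CN^{(t)}C$. This filtration is finite on each weight space. Since the terms of $C$
are projective over $\CN$, its quotients are $(\CN^{(t)}/\CN^{(t+1)})\otimes_\CA\ol C$. Apply Proposition
\ref{Prop PBW} (iii) with the pairs $(k,k+1)$ placed last. It shows that $\CN^{(t)}/\CN^{(t+1)}$ is a free right
$\CA$-module. So these quotients are acyclic, and hence $C$ is acyclic.

(ii) If $M$ and $M'$ are projective, this follows from Propositions \ref{Prop Ext} and \ref{Prop End}. The general case
follows from (i) and the five lemma, by induction on the projective dimensions of $M$ and $M'$. In particular, the image
of $\Phi$ is closed under extensions, kernels and cokernels.

(iii) Let $W$ be a finite dimensional polynomial $\sP$-module of degree $n$. Repeated use of Lemma \ref{Lem peel} gives
$\Hom_\sP(\G^\mu,W)=W_\mu$, where $\mu^{(k)}$ is placed at the beginning of $I_k$. The highest weights of the composition
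factors of $W$ belong to $\vL_{n,r}(\Bm)$. Hence $W$ is a quotient of a sum of modules $\G^\mu$. The same is true of the
kernel. So $\Ind W$ is a cokernel of a map between sums of modules $\PP_\mu$, and it lies in the image of $\Phi$.

Write $\MM(\la)=\Phi(M)$. Then $M_\mu=\Hom(\PP_\mu,\MM(\la))$ has dimension $K_{\la\mu}$ by Proposition \ref{Prop Ext}.
The surjection $\G^\la\to\D_\sL(\la)$ shows that $M$ is a quotient of $P_\la$. So $M$ is a quotient of $\D(\la)$ of the
same dimension. The last assertion follows, since projective modules have Weyl filtrations.
\end{proof}

\section{Tensor products with polynomial representations}

In this section, the field $R$ is arbitrary. We construct the action of $\ZC_1$ on $\ZC_r$, and compare it with the
Kazhdan--Lusztig product.

\para
The projective objects $P_\kappa$ of $\ZC_{d,1}$ correspond to the $H_d$-modules $x_\kappa H_d$, for compositions $\kappa$ of $d$.
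For $N\geq d$, Schur--Weyl duality gives an equivalence $Z\mapsto Z(V)$ from $\ZC_{d,1}$ to the finite dimensional
polynomial $GL(V)$-modules of degree $d$. It sends $P_\kappa$ to $\G^\kappa V$. These equivalences make $\ZC_1$ a braided
monoidal category \cite{HY}.

Let $\mu*\kappa$ be obtained by appending $\kappa$ to the last component of $\mu$. Under the natural map
$\He_n\otimes H_d\to\He_{n+d}$, the element $m_\mu\otimes x_\kappa$ goes to $m_{\mu*\kappa}$. By self-injectivity, any
homomorphisms $f:M^\mu\to M^\nu$ and $f':x_\kappa H_d\to x_{\kappa'}H_d$ are left multiplications by elements $h$ and $h'$.
Left multiplication by $h\otimes h'$ is a homomorphism $f*f':M^{\mu*\kappa}\to M^{\nu*\kappa'}$, which depends only on $f$
and $f'$. Putting $P_\mu*P_\kappa=P_{\mu*\kappa}$, we get a strictly associative and unital action on these projective
objects. It extends uniquely to a bifunctor
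\[
*:\ZC_{n,r}\times\ZC_{d,1}\longrightarrow\ZC_{n+d,r}
\]
which is right exact in each variable. This makes $\ZC_r$ a right module category over $\ZC_1$, and hence a bimodule
category through the braiding. The point of the next theorem is that $*$ is also left exact.

\begin{thm}\label{Thm tensor}\
\begin{enumerate}
\item Assume that all $m_k\geq n+d$, and that $z_1,\dots,z_r$ exist as in \ref{setup}. Then there are isomorphisms
\[
\Phi(M*Z)\cong\Phi(M)\otimes Z(V)\qquad(M\in\ZC_{n,r},\ Z\in\ZC_{d,1}),
\]
natural in $M$ and $Z$, and compatible with the associativity constraints.
\item Over any field, $*$ is exact in each variable.
\item Over any field, $\D(\la)*\D(\kappa)$ has a Weyl filtration. The multiplicity of $\D(\nu)$ is the coefficient of
$s_\nu$ in $s_\la\cdot s_\kappa(\bx^{(1)}\cup\dots\cup\bx^{(r)})$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{tensor id}, we have $\PP_\mu\otimes\G^\kappa V=\PP_{\mu*\kappa}$ as submodules of $\MM\otimes V^{\otimes(n+d)}$.
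By Proposition \ref{Prop End}, the morphism $f*f'$ acts on both sides as the restriction of $h\otimes h'$. This proves (i) on
projective objects. Both sides are right exact in each variable, so (i) holds in general.

The assertions (ii) and (iii) may be checked after a field extension, so we may use (i). The right hand side of (i) is
exact in each variable, and $\Phi$ is exact and faithful. This gives (ii). Next, we have
\[
\Phi(\D(\la)*\D(\kappa))\cong\Ind\big(\D_\sL(\la)\otimes\D(\kappa)(V)\big).
\]
Filter the $\sP$-module in parentheses by the degrees in the blocks. The quotients are $\sL$-modules, and they are direct
summands of its restriction to $\sL$. By (P3), they have Weyl filtrations, with multiplicities given by the character.
Now (iii) follows from Theorem \ref{Thm embed}.
\end{proof}

Let $P_{(n)}^r$ denote the object $P_\omega$ of $\ZC_{n,r}$. Its endomorphism algebra is $\He_n$, or $H_n$ if $r=1$.

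\begin{prop}\label{Prop unique}
Let $\odot:\ZC_{n,r}\times\ZC_{d,1}\to\ZC_{n+d,r}$ be an $R$-bilinear functor which is exact in each variable.
Assume that $P_{(n)}^r\odot P_{(d)}^1\cong P_{(n+d)}^r$, compatibly with the actions of $\He_n\otimes H_d$.
Then $\odot$ is isomorphic to $*$.
\end{prop}

\begin{proof}
By assumption, the two functors agree on finite sums of copies of $P_{(n)}^r$ and $P_{(d)}^1$. By self-injectivity, each
$M^\mu$ is the kernel of a map between free $\He_n$-modules, and every homomorphism extends to these copresentations.
So each $P_\mu$ is the kernel of a map between sums of copies of $P_{(n)}^r$, compatibly with morphisms. The same holds for
each $P_\kappa$. Both functors are left exact, by Theorem \ref{Thm tensor} (ii) in the case of $*$. Hence the isomorphism
extends naturally to projective objects. By right exactness, it extends to all objects.
\end{proof}

\para\label{affine}
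Let $R=\CC$. Take parameters to which the dominant case of \cite{RSVV} applies, with all ranks large compared with
$n+d$. We quote the following from \cite{KL} and \cite[\S\S5, 6, 8]{RSVV}; it is used only in the next corollary.

The Kazhdan--Lusztig category acts on the affine parabolic category $\mathbf O$ by a product $\dot\otimes$, which is
exact in each variable by rigidity. For $j\leq n+d$, there is a Serre subcategory $\mathbf A\{j\}\subset\mathbf O$
containing $\mathbf T_j=\mathbf M(\emptyset)\,\dot\otimes\,\mathbf V^{\dot\otimes j}$, on which $\He_j$ acts through the
braiding. There is an equivalence $\mathbf A\{j\}\simeq\ZC_{j,r}$ of highest weight covers of $\He_j$. It therefore
takes $\mathbf T_j$ to $P_{(j)}^r$ equivariantly. The case $r=1$ identifies $\ZC_{d,1}$ with the polynomial part of degree
$d$ of the Kazhdan--Lusztig category.

\begin{cor}\label{Cor KL}
Under the equivalences of \ref{affine}, the product $\dot\otimes$ corresponds to $*$. Hence there are exact fully
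faithful functors $\mathbf A\{j\}\to\CO$ which preserve parabolic Verma modules, and which take $\dot\otimes$ to the
tensor product of $\BU$-modules.
\end{cor}

\begin{proof}
Every object of $\ZC_{j,r}$ is a subquotient of a sum of copies of $P_{(j)}^r$. Since
$\mathbf T_n\,\dot\otimes\,\mathbf V^{\dot\otimes d}=\mathbf T_{n+d}$ and $\dot\otimes$ is exact, it follows that
$\dot\otimes$ maps $\mathbf A\{n\}\times\ZC_{d,1}$ to $\mathbf A\{n+d\}$. Now apply Proposition \ref{Prop unique} and
Theorems \ref{Thm embed} and \ref{Thm tensor}.
\end{proof}

\section{Tensor products of two modules of the same level}

In this section, we decide when \eqref{LR} can be realized, and we treat the conjecture of \cite{W1}.

\para
A \emph{Littlewood--Richardson product} is a family of bifunctors $\otimes:\ZC_{n,r}\times\ZC_{d,r}\to\ZC_{n+d,r}$, exact
in each variable, for which \eqref{LR} holds in the Grothendieck group. We write $\square_k$ for the $r$-partition with
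a single node, in component $k$.

\begin{lem}\label{Lem Gram}
Let $k<l$ and $Q_{l-1}=q^{2s}Q_{k-1}$. Put $n=|s|+1$. Let $\la$ consist of $n$ nodes in component $k$, forming a row if
$s>0$ and a column if $s\leq0$. Let $\mu$ be obtained by moving the last node to component $l$. Then
$\dim\D(\la)_\mu=1$ and $L(\la)_\mu=0$.
\end{lem}

\begin{proof}
There is one standard tableau of shape $\la$, and one semistandard tableau of shape $\la$ and weight $\mu$.
The corresponding cellular basis elements \cite{DJM} are the inclusion $M^\la\to M^\mu$ and the map $M^\mu\to M^\la$ with
$m_\mu\mapsto m_\la$. Write $x_\la=x_\mu y$ with $y\in H_n$. Since $g_\la$ is central, we have $m_\la=m_\mu g$ with
$g=\prod_{j=k}^{l-1}(L_n-Q_j)\,y$. So the composite of the two maps sends $m_\la$ to $m_\la g$.

On the one-dimensional Specht module of $\la$, the element $L_n$ acts by the residue of the last node, which is $Q_{l-1}$.
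Hence $m_\la g$ lies in the cell ideal of the shapes strictly dominating $\la$. The cellular form therefore vanishes on
$\D(\la)_\mu$.
\end{proof}

\begin{thm}\label{Thm class}
The following are equivalent.
\begin{enumerate}
\item $\ZC_r$ has a monoidal structure whose product is a Littlewood--Richardson product.
\item $\ZC_r$ has a Littlewood--Richardson product.
\item Either $q^2=1$, or $Q_k/Q_l\notin q^{2\ZZ}$ for all $k\neq l$.
\end{enumerate}
\end{thm}

\begin{proof}
We first prove that (iii) implies (i). If the $Q_k$ lie in distinct $q^{2\ZZ}$-orbits, then $\ZC_r$ is equivalent to the
$r$-th outer tensor power of $\ZC_1$, compatibly with Weyl modules \cite{DM}. This gives (i).

If $q^2=1$, we may assume that $q=1$, by changing the signs of $T_1,\dots,T_{n-1}$. Then
$\He_n=\He_1^{\otimes n}\rtimes\mathfrak S_n$. The module $\bigoplus M^\mu$ is the $n$-th tensor power of the
corresponding module for $n=1$ (cf.\ \cite{W3}). Hence
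$\Sc_{n,r}(\Bm)=(\Sc_{1,r}(\Bm)^{\otimes n})^{\mathfrak S_n}$. The inclusions
$\Sc_{n+d,r}(\Bm)\subset\Sc_{n,r}(\Bm)\otimes\Sc_{d,r}(\Bm)$ are coassociative and compatible with enlarging $\Bm$.
They define an exact monoidal structure, for which characters multiply. So (i) follows from \eqref{char}.

Clearly (i) implies (ii). Assume (ii), and suppose that (iii) fails. Let $e\in\{2,3,\dots,\infty\}$ be the order of $q^2$.
Choose $k<l$ and $s$ with $Q_{l-1}=q^{2s}Q_{k-1}$, so that $|s|$ is minimal, and then $l-k$ is minimal.
If $e=2$ and $s\neq0$, we take $s=-1$. Let $n,\la,\mu$ be as in Lemma \ref{Lem Gram}.

Write $[L(\la)]=\sum c_\kappa[\D(\kappa)]$, where $\kappa$ is dominated by $\la$ and has the same residues.
In each of the cases below, no such $\kappa$ lies strictly between $\mu$ and $\la$. So $c_\la=1$, and $c_\mu=-1$ by
Lemma \ref{Lem Gram}. Let $F$ be the operator on the Grothendieck group which adds a node of residue $Q_{l-1}$ to
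component $k$ in all possible ways. By Pieri's rule, $F[L(\la)]$ is the class of a direct summand of
$L(\la)\otimes\D(\square_k)$. We show that it has a negative weight multiplicity.

\emph{Case $s=0$.}
The $\kappa$ are $\square_k$, $\square_l$ and some $\square_j$ with $j>l$. Since $q^2\neq1$, we have
$F[\D(\square_k)]=0$. So $F[L(\la)]$ is $-[\D(\square_k\cup\square_l)]$ plus less dominant terms.

If $s\neq0$, the $Q_j$ are distinct. By minimality, $\kappa$ is empty outside the components $k$ and $l$, and we
display only these two.

\emph{Case $s\neq0$ and $e>2$.}
Here $n\leq e/2+1<e$. The $\kappa$ are $((t),(1^{n-t}))$ if $s>0$, and $((1^t),(n-t))$ if $s<0$, for $0\leq t\leq n$.
Among these, only $\mu$ has an addable node of residue $Q_{l-1}$ in component $k$. Hence
\begin{equation}\label{negative}
F[L(\la)]=-[\D(\la\cup\square_l)] .
\end{equation}

\emph{Case $s=-1$ and $e=2$.}
The $\kappa$ are $\la=((1^2),\emptyset)$, $\mu=((1),(1))$, and two shapes with empty $k$-th component. Hence
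\[
F[L(\la)]=[\D((2,1),\emptyset)]-[\D((2),(1))]-[\D((1^2),(1))] .
\]
The multiplicity of the weight $(\emptyset,(3))$ is $0-1-0=-1$.

In each case, we have a contradiction.
\end{proof}

\para
Let $\mathbb K=\QQ(q,Q_0,\dots,Q_{r-1})$, and let $\Bm$ be arbitrary. Let $\mathcal U$ be the $\mathbb K$-algebra
$\mathcal U_{q,\widetilde{\mathbf Q}}(\Bm)$ of \cite{W1}. By \cite[Theorem 8.1]{W1}, there are homomorphisms
$\Psi:\mathcal U\to\Sc_{n,r}(\Bm)$ for all $n$. They send the generators into the integral form over
$\ZZ[q^{\pm1},Q_0,\dots,Q_{r-1}]$. The conjecture in \cite[0.3 and Remarks 10.2]{W1} states that $\mathcal U$ has a Hopf
algebra structure for which the Weyl modules satisfy \eqref{LR}.

\begin{thm}\label{Thm conj}
Let $r\geq2$. There is no algebra homomorphism $\delta:\mathcal U\to\mathcal U\otimes\mathcal U$ for which \eqref{LR} holds
for all $\la$ and $\mu$.
\end{thm}

\begin{proof}
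Let $c\in\mathcal U$ be the sum of the generators $\mathcal I^+_{(j,l),1}$ of \cite{W1}. By their definition, $\Psi(c)$ is
multiplication by $L_1+\dots+L_n$. It acts on $\D(\nu)$ by the sum $\res(\nu)$ of the residues of $\nu$.

Suppose that $\delta$ exists. Write $\delta(c)$ as a finite $\mathbb K$-linear combination of tensor products of monomials in
the generators. Choose $s\geq1$ such that no coefficient has a pole along the hypersurface $Q_1=q^{2s}Q_0$, and let $R$ be
the function field of this hypersurface. Then $\delta(c)$ specializes to an element of
$\Sc_{s+1,r}(\Bm)\otimes\Sc_{1,r}(\Bm)$ over $R$. Its characteristic polynomial on $\D(\kappa)\otimes\D(\square_1)$
specializes to
\[
\prod_\nu(t-\res(\nu))^{\dim\D(\nu)},
\]
where $\nu$ is obtained by adding a node to the first component of $\kappa$.

Take $\la$ as in Lemma \ref{Lem Gram}, with $k=1$ and $l=2$. For an $\Sc_{s+1,r}(\Bm)$-module $M$, let $\chi(M)$ be the
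multiplicity of the eigenvalue $\res(\la)+Q_1$ of $\delta(c)$ on $M\otimes\D(\square_1)$. This function is additive and
non-negative. If $\kappa$ has the same residues as $\la$, then $\chi(\D(\kappa))=\dim F[\D(\kappa)]$.

Modules for the given $\Bm$ are obtained from those for large $\Bm$ by an idempotent truncation. This is exact and
preserves Weyl modules. By \eqref{negative}, the truncation of $L(\la)$ therefore satisfies
$\chi=-\dim\D(\la\cup\square_2)$. This number is negative for every $\Bm$, because each component of
$\la\cup\square_2$ has at most one row. This is a contradiction.
\end{proof}

\end{document}
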